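\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[sort&compress]{natbib}
\bibpunct{(}{)}{,}{a}{,}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\title{The central limit problem on a finite group is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the real line, the limits of infinitesimal triangular arrays are the infinitely divisible laws. We show that without commutativity the limits admit no effective description. There is a finite metabelian group for which no algorithm decides whether a given law with rational probabilities is such a limit, or whether it can be embedded in a time-inhomogeneous continuous-time random walk. The set of limits on this group is not definable in any o-minimal structure, and it contains a nonsingular law which is not a finite convolution of infinitely divisible laws. The undecidability extends to $S_n$, $SO(n)$ and $SU(n)$ for all large $n$.
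\end{abstract}

\section{Introduction}\label{se:Intro}

This paper is about the central limit problem on groups. The problem asks which laws arise as limits of products of many independent factors, each of which is close to the identity with high probability. On the real line it was solved by \citet{Khinchin}: the limits are exactly the infinitely divisible laws. \citet{PRV} extended the theory to locally compact abelian groups; see \citet{Heyer} for an account of the subject. On non-commutative Lie groups the limiting \emph{processes} are well understood, see \citet{Feinsilver} and \citet{Pap}, but this does not tell us how to recognise a single limit law.

We consider finite groups, where non-commutativity is the only difficulty. \citet{JohansenCLT} studied the problem on finite semigroups and showed that a nonsingular limit is the same thing as a law which can be embedded in a time-inhomogeneous random walk in continuous time. What remains is the embedding problem: to find a criterion, in terms of the law itself, for such a walk to exist. We prove that there is no effective criterion.

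Some notation is needed to state this. For a finite group $G$ with identity $e$, we regard signed measures as elements of the group algebra $\bR G$, so that convolution is written as a product and $g$ also denotes the point mass at $g$. An element of $\bR G$ is \emph{rational} if all its coefficients are. A triangular array of laws $(\mu_{n,k}:1\le k\le k_n)$ is \emph{infinitesimal} if $\min_k\mu_{n,k}(e)\to1$. The object of our study is
\begin{equation}\label{eq:defL}
\cL(G):=\Big\{\lim_{n\to\infty}\mu_{n,1}\mu_{n,2}\cdots\mu_{n,k_n}:\ (\mu_{n,k})\text{ is infinitesimal}\Big\}.
\end{equation}
For a representation $\rho$ we put $\rho(\mu):=\sum_g\mu(g)\rho(g)$, and $\reg$ is the regular representation. A law is \emph{nonsingular} if $\det\reg(\mu)\neq0$, which is the case whenever $\mu(e)>1/2$.

Most work on inhomogeneous embedding concerns the parallel question for stochastic matrices, raised by \citet{Goodman}. There, \citet{JohansenBB} posed the bang-bang problem of whether finitely many homogeneous pieces always suffice. For three states they do; see \citet{JohansenRamsey}, \citet{Frydman} and, recently, \citet{Robert}. \citet{BaakeSumner} single out four states as the next step. The quantum version was introduced by \citet{WolfCirac}, and \citet{CaroGraswald} gave necessary conditions for it. On the algorithmic side, \citet{CEW} proved that \emph{homogeneous} embedding is NP-hard when the dimension is part of the input, but that in fixed dimension it can be solved efficiently to any given precision. We know of no published result on the decidability of membership in \eqref{eq:defL}.

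We proceed in three steps. In Section \ref{se:Guarded} we simulate a counter machine by a point which may move along a coordinate axis, in either direction, only while certain linear forms vanish. In Section \ref{se:Finite} we show that such a motion can be forced on a random walk by prescribing its terminal law. This gives our main result, Theorem \ref{thm:main}: for one fixed group $G$, the rational elements of $\cL(G)$ are not even recursively enumerable, $\cL(G)$ cannot be described by finitely many inequalities in polynomials, exponentials and logarithms, and the bang-bang property fails. In Section \ref{se:Compact} we carry the undecidability over to every compact metrizable group containing $G$. Two small examples are computed in Section \ref{se:Examples}.

\section{Guarded linear systems}\label{se:Guarded}

A \emph{guarded system} on $\bR^N$ consists of forms and rules. The forms are linear forms $\ell_1,\dots,\ell_m$ with coefficients in $\{0,1,-1\}$. They include the $N$ coordinate functions, so that $\ell=(\ell_1,\dots,\ell_m)$ is injective. A rule is a pair $(x,S)$, where $x$ is one of the $N$ variables and $S\subset\{1,\dots,m\}$ is such that no $\ell_i$ with $i\in S$ involves $x$. The rule \emph{holds} at $\xi\in\bR^N$ if $\ell_i(\xi)=0$ for all $i\in S$. We write $\mathbf e_x$ for the unit vector of the variable $x$.

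A Lipschitz path $\xi:[0,T]\to\bR^N$ is \emph{admissible} if, for almost every $t$ and each $x$ with $\dot\xi_x(t)\ne0$, some rule $(x,S)$ holds at $\xi(t)$. A \emph{staircase} is a path made of a possibly infinite sequence of segments of finite total length, run at unit speed, such that each segment is parallel to some $\mathbf e_x$ and one rule $(x,S)$ holds along all of it.

\begin{theorem}\label{thm:guarded}
For every recursively enumerable set $H\subset\bN$ there exist a guarded system and $\alpha,\beta\in\bZ^N$ such that, for all $n\in\bN$, the point $\xi^n:=\alpha+n\beta$ is non-zero and
\begin{enumerate}
\item[(i)] if $n\notin H$, a staircase leads from $\xi^n$ to $0$;
\item[(ii)] if $n\in H$, no admissible path leads from $\xi^n$ to $0$;
\item[(iii)] no admissible path with finitely many affine pieces leads from $\xi^n$ to $0$.
\end{enumerate}
\end{theorem}

The rules are homogeneous, so the same is true of $\varepsilon\xi^n$ for every $\varepsilon>0$.

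\begin{remark}
The simulation of machines by motions with piecewise constant velocity is due to \citet{AMP}, and \citet{AsarinMaler} used shrinking scales to perform infinitely many steps in finite time. The point of Theorem \ref{thm:guarded} is that only equalities are tested and that every move can be reversed. Both features are needed in Section \ref{se:Finite}. To cope with them we borrow two classical devices: sums of four squares express positivity, as in work on Hilbert's tenth problem, and backward steps of a deterministic machine are harmless, as in \citet{Post}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:guarded}}

By \citet{Minsky}, there is a machine with finitely many states $0,1,2,\dots$ and counters $c_1,\dots,c_\kappa$ which, started in state $1$ with counters $(n,0,\dots,0)$, reaches state $0$ if and only if $n\in H$. State $0$ has no instruction. Every other state $j$ has exactly one, which is either ``increase $c_i$ and go to $j'$'' or ``if $c_i=0$ go to $j'$, and if $c_i\ge1$ decrease $c_i$ and go to $j''$''.

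We encode the machine by two relations between vectors
$$z=(h,\sigma,C_1,\dots,C_\kappa,X_1,\dots,X_4,Y)\in\bR^{\kappa+7}.$$
Write $z\sim z'$ if $z=z'$, or if one of them is obtained from the other by the substitution
$$(X_l,Y)\mapsto(X_l+h,\ Y+2X_l+h)$$
for some $l\le4$. Next, consider a branch of an instruction which leads from state $j$ to state $j^*$ and adds $\delta\in\{1,0,-1\}$ to $c_i$. Write $z\to z'$ if, for some such branch,
\begin{itemize}
\item $\sigma=jh$, and moreover $C_i=0$ if $\delta=0$, while $C_i=Y+h$ if $\delta=-1$;
\item $2z'$ is obtained from $z$ by adding $(j^*-j)h$ to $\sigma$ and $\delta h$ to $C_i$.
\end{itemize}
Each relation is a finite union of rational subspaces, and each of these lies in the graph of an invertible linear map. In particular, a vector has only finitely many neighbours under $\sim$, $\to$ and $\leftarrow$.

Let $z^n$ have $h=\sigma=1$, $C_1=n$ and all other entries zero, and let $\cC$ be the set of vectors joined to $z^n$ by a chain of neighbours. By induction along the chain, every $z\in\cC$ satisfies
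$$h\in2^{\bZ},\qquad z/h\in\bZ^{\kappa+7},\qquad hY=X_1^2+\dots+X_4^2 .$$
Call $(\sigma,C_1,\dots,C_\kappa)/h$ the configuration of $z$; its counters may be negative. The relation $\sim$ preserves both $h$ and the configuration. Since $Y\ge0$ on $\cC$, the relation $z\to z'$ halves $h$ and replaces the configuration by its unique successor under the instructions. Hence the configuration of $z$ halts after exactly $s+1$ steps if and only if that of $z'$ halts after exactly $s$ steps. If the machine halts on $n$ after $s_0$ steps, it follows that the configuration of each $z\in\cC$ halts, after $s(z)$ steps say, and that $h(z)=2^{s(z)-s_0}$. Therefore
\begin{equation}\label{eq:discrete}
n\in H\quad\Longrightarrow\quad\cC\subset2^{-s_0}\bZ^{\kappa+7}.
\end{equation}

The main variables of the system are $u,v\in\bR$ and $p,q\in\bR^{\kappa+7}$. They start from $u=v=1$, $p=q=z^n$, and may move under the following conditions:
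\begin{equation}\label{eq:rules}
q\text{ when }u=v,\qquad p\text{ when }v=2u,\qquad u\text{ when }p\sim q,\qquad v\text{ when }q\to p .
\end{equation}
Each condition is a finite union of subspaces, given by integer equations which do not involve the moving variable. We make one rule for each moving coordinate and each subspace.

To reduce the coefficients to $0,\pm1$, give every main variable $x$ copies $x^{(1)},\dots,x^{(D)}$, where $D$ bounds the absolute values of the coefficients. The copies start at the same value as $x$ and have the rules $(x^{(s)},\emptyset)$. An equation $\sum_xm_xx=0$ is replaced by
$$\sum_x\operatorname{sign}(m_x)\big(x^{(1)}+\dots+x^{(|m_x|)}\big)=0,\qquad x^{(s)}-x=0\quad(1\le s\le|m_x|).$$
This defines the guarded system and $\xi^n$. Along an admissible path, the main variables obey \eqref{eq:rules}. Conversely, a staircase of the main variables lifts to a staircase which is $D+1$ times as long, by updating the copies after each segment. So it suffices to consider the main variables.

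We first prove (i). Suppose that $p=z$ and $u=v=h(z)=h$.
\begin{itemize}
\item If $z\sim z'$, move in turn $q$ to $z'$, $u$ to $h/2$, $p$ to $z'$, and $u$ back to $h$.
\item If $z\to z'$, move in turn $q$ to $z$, $u$ to $h/2$, $p$ to $z'$, and $v$ to $h/2$.
\end{itemize}
In both cases \eqref{eq:rules} is respected, and we end with $p=z'$ and $u=v=h(z')$. For $n\notin H$ we follow the infinite run of the machine in this way. Before a counter $c_i\ge1$ is decreased, we use $\sim$ to make $\sum_l(X_l/h)^2=c_i-1$, which is possible by Lagrange's theorem. After $s$ steps of the machine we have $h=2^{-s}$, and the counters and the numbers $(X_l/h)^2$ are at most $n+s$. The next step thus needs $O(n+s+1)$ segments, each of length $O((n+s+1)2^{-s})$. The total length is finite, and $(u,v,p,q)\to0$.

For (ii) and (iii), let $\Omega$ be the union, over $z,z'\in\cC$, of the affine subspaces
\begin{align*}
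\Omega^q_z&:=\{u=v=h(z),\ p=z\}, &
\Omega^u_{z,z'}&:=\{v=h(z),\ p=z,\ q=z'\}\quad(z\sim z'),\\
\Omega^p_z&:=\{v=2u=h(z),\ q=z\}, &
\Omega^v_{z,z'}&:=\{u=h(z'),\ q=z,\ p=z'\}\quad(z\to z').
\end{align*}
In each of them the variable in the superscript is free and the others are fixed. The starting point lies in $\Omega$, and $0$ does not. Inspection of the four types gives two facts about a point of $\Omega$.
\begin{itemize}
\item At most one of $p,q$ and at most one of $u,v$ is allowed to move by \eqref{eq:rules}. Indeed, $(u,v)\ne0$, and one of $p,q$ has $h>0$.
\item If $q$, $p$, $u$ or $v$ is allowed to move, then the point lies in $\Omega^q_p$, $\Omega^p_q$, $\Omega^u_{p,q}$ or $\Omega^v_{q,p}$, respectively.
\end{itemize}

We claim that an admissible path which is in $\Omega$ at time $t_0$ stays there for a positive time. The conditions \eqref{eq:rules} are closed, so for a short time only the variables allowed to move at $t_0$ can move. If there is at most one of these, the claim follows from the second fact. Otherwise they are a vector $\omega\in\{p,q\}$ and a scalar $\eta\in\{u,v\}$, and the other two variables are constant. Then $\omega$ moves only when $\eta=\eta(t_0)$. Also, $\eta$ moves only when $\omega$ is one of the finitely many neighbours of the constant vector, and for a short time this means $\omega=\omega(t_0)$. Hence
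$$\frac{d}{dt}\big[(\eta-\eta(t_0))(\omega-\omega(t_0))\big]=0\quad\text{a.e.}$$
So the product vanishes, and the path stays in the union of the two subspaces given by the second fact. This proves the claim.

It remains to see that a path which is in $\Omega$ on $[0,t_1)$ is in $\Omega$ at $t_1$. If $n\in H$, then by \eqref{eq:discrete} the union defining $\Omega$ is locally finite, so $\Omega$ is closed. This gives (ii). If the path is affine just before $t_1$, then its positions at two distinct times of that piece lie in the same one of the countably many subspaces, and so does its position at $t_1$. This gives (iii). \qed

\section{Limit laws on a finite group}\label{se:Finite}

Let $\Gamma\subset O(3)$ be generated by
$$a(y_1,y_2,y_3):=-(y_3,y_1,y_2),\qquad b(y_1,y_2,y_3):=(-y_1,y_2,y_3).$$
It consists of the $24$ cyclic permutations of the coordinates with signs. It is metabelian, and its elements have orders $1,2,3$ and $6$. The elements $1,b,a,a^{-1}$ are pairwise non-conjugate; for $a$ and $a^{-1}$ this is seen in the quotient $\bZ/3$.

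Recall that an expansion of the real field is \emph{o-minimal} if each definable subset of $\bR$ is a finite union of points and intervals. An example is the real field with the exponential and all restricted analytic functions \citep{vdDM}.

\begin{theorem}\label{thm:main}
There exists $r\in\bN$ such that the group $G=\Gamma^r$ has the following properties.
\begin{enumerate}
\item[(a)] The set of rational $\mu\in\cL(G)$ with $\mu(e)>1/2$ is not recursively enumerable. In particular, no algorithm decides whether a rational law on $G$ belongs to $\cL(G)$.
\item[(b)] The set $\cL(G)$ is not definable in any o-minimal expansion of the real field.
\item[(c)] Some rational nonsingular $\mu\in\cL(G)$ is not a finite convolution of infinitely divisible laws.
\end{enumerate}
\end{theorem}

Part (b) rules out, for example, any criterion made of finitely many polynomial inequalities in the probabilities, the eigenvalues and singular values of the Fourier transform, and their logarithms.

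\begin{remark}
The number $r$ depends on a counter machine with undecidable halting set, and we make no attempt to keep it small. The theorem concerns exact membership rather than approximation. It also says nothing about the embedding of stochastic matrices with unrestricted generators, since our generators are translation invariant.
\end{remark}

\subsection{What the terminal law reveals about the walk}

An \emph{intensity} is a bounded measurable family $(\nu_t)_{0\le t\le T}$ of non-negative measures on $G\setminus\{e\}$. We write $|\nu_t|$ for the total mass and $\nu_t(\varphi):=\sum_g\nu_t(g)\varphi(g)$. The intensity \emph{generates} the law $\mu=\mu_T$, where
\begin{equation}\label{eq:forward}
\dot\mu_t=(\nu_t-|\nu_t|e)\mu_t,\qquad\mu_0=e .
\end{equation}
If $\rho$ is a real representation with character $\chi$, Liouville's formula gives
\begin{equation}\label{eq:liouville}
\log\det\rho(\mu)=\int_0^T\nu_t\big(\chi-\chi(e)\big)\,dt .
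\end{equation}
For nonsingular $\mu$ put $\tau(\mu):=-|G|^{-1}\log|\det\reg(\mu)|$, which is the intrinsic time of \citet{Goodman}. A generated law satisfies $\int_0^T|\nu_t|dt=\tau(\mu)$ and $\mu(e)\ge\exp(-\tau(\mu))$. The next lemma is essentially the theorem of \citet{JohansenCLT}.

\begin{lemma}\label{le:embed}
A nonsingular law belongs to $\cL(G)$ if and only if it is generated by an intensity.
\end{lemma}

\begin{proof}
Cutting $[0,T]$ into short intervals proves the ``if'' part. Conversely, write $\mu_{n,k}=e+\varepsilon_{n,k}(\nu_{n,k}-e)$, where $\nu_{n,k}$ is a law on $G\setminus\{e\}$. Then
$$\log\det\reg(\mu_{n,k})=-|G|\varepsilon_{n,k}+O(\varepsilon_{n,k}^2),\qquad
\mu_{n,k}=\exp\big(\varepsilon_{n,k}(\nu_{n,k}-e)\big)+O(\varepsilon_{n,k}^2).$$
The first relation gives $\sum_k\varepsilon_{n,k}\to\tau(\mu)$. The second then shows that $\mu$ is a limit of laws generated by intensities on $[0,\tau(\mu)+1]$ with $|\nu_t|\le1$. Along a subsequence the intensities converge weakly$^*$ in $L^\infty$ and the solutions of \eqref{eq:forward} converge uniformly. We pass to the limit in the integrated form of \eqref{eq:forward}.
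\end{proof}

For the rest of this section $G$ is a power of $\Gamma$. Let $\varphi:G\to\bQ$ be a class function with $\varphi(g^{-1})=\varphi(g)$ and $\varphi(e)=0$. As $g^6=e$, the only generators of $\langle g\rangle$ are $g^{\pm1}$, so $\varphi(g)$ depends only on the conjugacy class of $\langle g\rangle$. By Artin's theorem, a rational-valued function with this property is a rational combination of permutation characters \citep[\S13.1]{Serre}. Fix such an expression $\varphi=\sum_sq_s\chi_s$, with permutation representations $\rho_s$, and set
$$I_\varphi(\mu):=\sum_sq_s\log|\det\rho_s(\mu)|$$
for nonsingular $\mu$. By \eqref{eq:liouville}, \emph{every} intensity which generates $\mu$ satisfies
\begin{equation}\label{eq:totals}
\int_0^T\nu_t(\varphi)\,dt=I_\varphi(\mu).
\end{equation}

Thus $\mu$ determines the total rate of each kind of jump. To control the order of the jumps as well, we use the case of equality in a growth bound. (Inequalities between singular values and determinants serve as necessary conditions for embeddability in \citet{CaroGraswald}.) For $\gamma\in\Gamma$ let
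$$\lambda(\gamma):=\max_{|y|=1}\langle\gamma y,y\rangle\in\{\pm1,\pm\tfrac12\}.$$
Let $\pi_j(g):=g_j$ be the representation of $G$ on $\bR^3$ given by the $j$th coordinate, and put $\lambda_j(g):=\lambda(g_j)$. Then \eqref{eq:totals} applies to $\varphi=\lambda_j-1$. Put $c:=\sqrt3/2$, and parametrise the unit circle orthogonal to $(1,1,1)$ by
$$w(\theta):=\sqrt{2/3}\,\big(\sin\theta,\ \sin(\theta+2\pi/3),\ \sin(\theta-2\pi/3)\big).$$
We have $a(1,1,1)=-(1,1,1)$ and
\begin{equation}\label{eq:action}
a^{\pm1}w(\theta)=w(\theta\pm\pi/3)=\tfrac12w(\theta)\pm c\,w'(\theta),\qquad b\,w(0)=w(0).
\end{equation}
In particular $\lambda(a^{\pm1})=1/2$ and $\lambda(b)=1$.

Call $g\in G$ \emph{basic} if all its coordinates lie in $\{1,b,a,a^{-1}\}$. For a basic $g$, put $S(g):=\{j:g_j=b\}$, and let $d_j(g):=\pm1$ if $g_j=a^{\pm1}$ and $d_j(g):=0$ otherwise. Distinct basic elements are not conjugate, so $S$ and $d$ extend to their conjugates. We extend $d$ linearly to measures. An intensity carried by conjugates of basic elements is \emph{legal from} $\zeta^0\in\bR^r$ if the path
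$$\zeta(t):=\zeta^0+\int_0^td(\nu_s)\,ds$$
satisfies, for almost every $t$, $\zeta_j(t)=0$ whenever $\nu_t(g)>0$ and $j\in S(g)$.

\begin{lemma}\label{le:legal}
Let $\mu$ be generated by an intensity carried by conjugates of basic elements, and let $\tau(\mu)<1/2$ and $\|\zeta^0\|_\infty<1/2$. If
\begin{equation}\label{eq:tight}
\log\big|\pi_j(\mu)\,w(c\zeta^0_j)\big|=I_{\lambda_j-1}(\mu)\quad\text{for all }j,
\end{equation}
then the intensity is legal from $\zeta^0$. Conversely, \eqref{eq:tight} holds if the intensity is legal from $\zeta^0$ and carried by basic elements.
\end{lemma}

\begin{proof}
Fix $j$, and let $Y(t):=\pi_j(\mu_t)w(c\zeta^0_j)$ and $y(t):=Y(t)/|Y(t)|$. Then
$$\frac{d}{dt}\log|Y|=\sum_g\nu_t(g)\big(\langle g_jy,y\rangle-1\big)\le\nu_t(\lambda_j-1).$$
By \eqref{eq:totals} and \eqref{eq:tight}, equality holds for almost every $t$. At such times $\nu_t(g)>0$ implies $\langle g_jy,y\rangle=\lambda(g_j)$, and
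\begin{equation}\label{eq:ydot}
\dot y=\sum_g\nu_t(g)\big(g_jy-\lambda(g_j)y\big).
\end{equation}
Take $g$ with $\nu_t(g)>0$. If $g_j$ is conjugate to $b$, then $g_jy=y$ and $y_1y_2y_3=0$. If $g_j=\gamma a^{\pm1}\gamma^{-1}$, then $y=\gamma w(\theta)$ for some $\theta$, and $g_jy-y/2=\pm c\,\gamma w'(\theta)$ by \eqref{eq:action}.

Consider the $\Gamma$-invariant polynomial
$$P(y):=1-108(y_1y_2y_3)^2+12\sqrt3\,\mathrm i\,(y_1^2-y_2^2)(y_2^2-y_3^2)(y_3^2-y_1^2).$$
At $y=w(\theta)$ we have
\begin{align*}
(y_1+y_2)(y_2+y_3)(y_3+y_1)&=-y_1y_2y_3=\sin(3\theta)/\sqrt{54},\\
(y_1-y_2)(y_2-y_3)(y_3-y_1)&=\cos(3\theta)/\sqrt2,
\end{align*}
so that $P(\gamma w(\theta))=\exp(6\mathrm i\theta)$ for all $\gamma\in\Gamma$. Applying the chain rule to each term of \eqref{eq:ydot}, we get $\frac d{dt}P(y)=6\mathrm ic\,d_j(\nu_t)P(y)$. Hence $P(y(t))=\exp(6\mathrm ic\,\zeta_j(t))$.

If now $\nu_t(g)>0$ and $j\in S(g)$, then $y_1y_2y_3=0$, so the real part of $P(y(t))$ is $1$ and $\zeta_j(t)\in\frac{2\pi}{3\sqrt3}\bZ$. Since $|\zeta_j(t)|\le\|\zeta^0\|_\infty+\tau(\mu)<1$, we conclude that $\zeta_j(t)=0$.

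For the converse, \eqref{eq:action} shows that $\exp\big(\int_0^t\nu_s(\lambda_j-1)ds\big)\,w(c\zeta_j(t))$ solves the linear equation for $Y$. Then \eqref{eq:tight} follows from \eqref{eq:totals}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:mainproof}

Fix a recursively enumerable set $H$ which is not recursive, and take the guarded system of Theorem \ref{thm:guarded}, with its $m$ forms. We run three copies of it, for a reason which appears in Section \ref{sub:rational}. Let $r:=3m$, and index the coordinates of $G=\Gamma^r$ by $j=(k,i)$, where $k\in\{1,2,3\}$ is the copy and $1\le i\le m$. Write $a_j$ and $b_j$ for the elements $a$ and $b$ placed in coordinate $j$. The \emph{flags} are the commuting involutions
$$F_k:=\prod_{i=1}^mb_{k,i},\qquad k=1,2,3.$$
Let $R_k$ be the group of order four generated by the two flags other than $F_k$.

We single out some basic elements, called \emph{letters}. The \emph{ordinary} letters of copy $k$ are the elements
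$$g_{k,x,S}:=\prod_{i=1}^ma_{k,i}^{\ell_i(\mathbf e_x)}\prod_{i\in S}b_{k,i},\qquad(x,S)\text{ a rule},$$
and their inverses. They are all distinct, since $\ell$ is injective. The \emph{flagged} letters are
\begin{itemize}
\item the products $Fg$, where $F\in R_k\setminus\{e\}$ and $g$ is an ordinary letter of copy $k$ or one of the $a_{k,i}^{\pm1}$;
\item the seven elements of $\langle F_1,F_2,F_3\rangle\setminus\{e\}$.
\end{itemize}
Both families are closed under inversion. For a flagged letter $g$, the set $S(g)$ contains all coordinates of some copy. Let $A$ be the set of conjugates of flagged letters, and $B$ the set of $g\neq e$ which are not conjugate to any letter.

Let $\mu$ be a law on $G$, let $\varepsilon>0$, and put $\zeta^0:=\varepsilon(\ell(\xi^n),\ell(\xi^n),\ell(\xi^n))$. We call $(\mu,\varepsilon)$ a \emph{test pair for $n$} if
\begin{equation}\label{eq:test}
\mu(e)>\tfrac12,\qquad\tau(\mu)<\tfrac12,\qquad\|\zeta^0\|_\infty<\tfrac12,\qquad I_{\one_A}(\mu)>0,\qquad I_{\one_B}(\mu)=0,
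\end{equation}
and \eqref{eq:tight} holds.

\begin{lemma}\label{le:sound}
If $(\mu,\varepsilon)$ is a test pair for $n$ and $\mu$ is generated by an intensity, then $n\notin H$, and the intensity is not a step function.
\end{lemma}

\begin{proof}
By \eqref{eq:totals}, the intensity is carried by conjugates of letters and charges $A$ on a set of times of positive measure. By Lemma \ref{le:legal}, it is legal from $\zeta^0$. So there is a first time $t_*$ at which all coordinates of $\zeta$ in some copy $k$ vanish, and before $t_*$ only conjugates of ordinary letters are charged.

Let $\nu^\pm_t(x,S)$ be the mass which $\nu_t$ gives to the conjugacy class of $g_{k,x,S}^{\pm1}$, and define
$$\xi(t):=\varepsilon\xi^n+\int_0^t\sum_{(x,S)}\big(\nu^+_s(x,S)-\nu^-_s(x,S)\big)\mathbf e_x\,ds,\qquad0\le t\le t_*.$$
Then $\ell_i(\xi(t))=\zeta_{k,i}(t)$ for all $i$. Legality shows that $\xi$ is admissible, and $\xi(t_*)=0$ because $\ell$ is injective. If the intensity were a step function, $\xi$ would have finitely many affine pieces. Both assertions now follow from Theorem \ref{thm:guarded}.
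\end{proof}

In the other direction we need a \emph{rational} law, although the natural candidate is an infinite product of exponentials. Let
$$\bD:=\{s\in\bR:\ \cos(cs)\in\bQ\text{ and }\sin(cs)/c\in\bQ\}.$$
This is a subgroup of $\bR$. It is dense, because rational points are dense on the ellipse $x^2+\frac34y^2=1$.

\begin{lemma}\label{le:rational}
If $n\notin H$, there is a test pair $(\mu,\varepsilon)$ for $n$ such that $\mu\in\cL(G)$, $\mu$ is rational, and $\varepsilon\in\bD$.
\end{lemma}

We postpone the proof to Section \ref{sub:rational} and first deduce the theorem.

For (a), note that $\varepsilon<1/2$ in a test pair, so that an $\varepsilon\in\bD$ is specified by the two rationals $\cos(c\varepsilon)$ and $\sin(c\varepsilon)/c$. The triples $(n,\mu,\varepsilon)$ in which $\mu$ is rational, $\varepsilon\in\bD$ and $(\mu,\varepsilon)$ is a test pair for $n$ are recursively enumerable. Indeed, the strict inequalities in \eqref{eq:test} compare computable real numbers. After exponentiation, the equalities in \eqref{eq:test} and \eqref{eq:tight} compare explicitly given algebraic numbers, because each $\zeta^0_j$ is an integer multiple of $\varepsilon$. By Lemmas \ref{le:embed}, \ref{le:sound} and \ref{le:rational}, $n\notin H$ if and only if $n$ occurs in such a triple with $\mu\in\cL(G)$. If the set in (a) were recursively enumerable, $\bN\setminus H$ would be too, and $H$ would be recursive.

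For (b), suppose that $\cL(G)$ is definable in an o-minimal expansion of the real field. By \citet{Speissegger}, the Pfaffian closure of this structure is o-minimal. It defines $\exp$ and $\arctan$, and hence the sine on bounded intervals. The definition of a test pair makes sense for real $n$, and the set of $n\in\bR$ which have a test pair with $\mu\in\cL(G)$ is definable in the Pfaffian closure. Its intersection with $\bN$ is therefore finite or cofinite. But this intersection is $\bN\setminus H$, which is not recursive.

For (c), we use the following fact. If $\rho$ is a faithful unitary representation of $G$ and $\eta$ is a law on $G$, then
\begin{equation}\label{eq:dirac}
|\det\rho(\eta)|\le1,\quad\text{with equality only if $\eta$ is a point mass.}
\end{equation}
Indeed, a contraction whose determinant has modulus one is unitary, and unitaries are extreme points of the set of contractions.

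Let $\eta$ be nonsingular and infinitely divisible, and write $\eta=\gamma_s^{|G|s}$ with laws $\gamma_s$, $s\ge1$. By \eqref{eq:dirac} and compactness, $\gamma_s$ approaches the set of point masses, so $\eta_s:=\gamma_s^{|G|}\to e$. Since $\eta=\eta_s^s$, the estimates in the proof of Lemma \ref{le:embed} show that $s(\eta_s-e)$ is bounded and that its exponential tends to $\eta$. Hence $\eta$ is generated by a constant intensity. The factors of a nonsingular law are nonsingular. So a nonsingular finite convolution of infinitely divisible laws is generated by a step function. By Lemma \ref{le:sound}, the laws of Lemma \ref{le:rational} are not of this form. \qed

\subsection{Proof of Lemma \ref{le:rational}}\label{sub:rational}

We first run the three machines until $\zeta=0$. From then on any mixture of letters which leaves $\zeta$ at rest is legal, and we use such mixtures to steer the law to a rational point.

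Let $\cV$ be the space of real linear combinations $X$ of letters with $d(X)=0$. Let $\fk\subset\bR G$ be the Lie algebra generated by $\cV$, and $K$ the corresponding connected Lie subgroup of the units of $\bR G$, with its Lie group topology. For $g\in G$ put $J(g):=(g-g^{-1})/2$, and let $J_j:=J(a_j)$. The $J_j$ commute with each other. For $j=(k,i)$ and $f\ne k$, the element $F_fJ_j=J(F_fa_j)$ is a combination of two flagged letters, and $d(F_fJ_j)$ is the $j$th unit vector. Define
$$W_j^f:=(F_f-e)J_j,\qquad W_j:=W_j^{f(j)},\quad\text{where }f(j):=k+1\pmod 3 .$$
The difference of the two elements $W^f_j$, $f\neq k$, lies in $\cV$.

\medskip\noindent\emph{Step 1. For all $j,j'$ we have}
\begin{equation}\label{eq:normal}
[W_j,\fk]\subset\fk,\qquad[W_j,W_{j'}]\in\fk .
\end{equation}
We have $\cV=\cV_0+\cV_1+\cV_2+\cV_3$. Here $\cV_0$ is spanned by the seven products of flags, and for $l\ge1$ the space $\cV_l$ consists of those elements of $\cV$ which involve only letters $g$ with $d(g)$ non-zero in copy $l$. Let $j=(k,i)$. By the Jacobi identity, the first inclusion follows if for every $l$ and every $X\in\cV_l$ we find some $f\ne k$ with $[W^f_j,X]\in\fk$. Given $f$, write $\{k,f,f'\}=\{1,2,3\}$, and note that
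$$Z:=F_{f'}W^f_j=(F_fF_{f'}-F_{f'})J_j\in\cV .$$

Suppose that $l=k$, and take either $f$. The letters in $X$ have the form $Fa_{k,i'}^{\pm1}$ or $Fg$, with $F\in R_k$ and $g$ an ordinary letter of copy $k$. The former commute with $W^f_j$. For the latter, $Z':=F_{f'}(F_f-e)Fg$ is a difference of two letters with the same value of $d$, so $Z'\in\cV$. As $(F_f-e)^2=-2(F_f-e)$, we obtain
$$[W^f_j,Fg]=(F_f-e)F\,[J_j,g]=-\tfrac12[Z,Z']\in\fk .$$

Suppose that $l\neq k$, and take $f\notin\{k,l\}$. Put $J^\pm:=(J_j\pm F_kJ_jF_k)/2$. Since $F_k$ and $F_{f'}F_k$ lie in $\cV$,
$$(F_f-e)J^-=\tfrac14\big[[Z,F_{f'}F_k],F_k\big]\in\fk .$$
Every letter in $X$ has component $e$ or $F_k$ in copy $k$, and component $e$ or $F_f$ in copy $f$. It therefore commutes with $(F_f-e)J^+$. Hence $[W^f_j,X]=[(F_f-e)J^-,X]\in\fk$. This proves the first part of \eqref{eq:normal}.

For the second part, choose $f$ different from the copies of $j$ and $j'$. Then $W^f_j$ and $W^f_{j'}$ commute. They differ from $W_j$ and $W_{j'}$ by elements of $\fk$, so the first part gives $[W_j,W_{j'}]\in\fk$.

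\medskip\noindent\emph{Step 2. The rational elements of $K$ are dense in $K$.}
Every $g\in G$ satisfies $g^6=e$. Hence $g+g^{-1}$ is annihilated by $(x^2-1)(x^2-4)$, and $\exp(s(g+g^{-1}))$ is rational whenever $\exp(s)$ is. Also $J(g)^3=-c^2J(g)$, so
\begin{equation}\label{eq:rodrigues}
\exp(sJ(g))=e+\frac{\sin cs}{c}J(g)+\frac{1-\cos cs}{c^2}J(g)^2\quad\text{is rational for }s\in\bD .
\end{equation}
The space $\cV$ is spanned by the elements
$$g+g^{-1}\qquad\text{and}\qquad J(g)-\sum_jd_j(g)\,J(F_{f(j)}a_j),\qquad g\text{ a letter}.$$
In the second expression all the non-zero terms commute. So for each $X$ in this spanning set, $\exp(sX)$ is rational for a dense set of $s$. These $X$ generate $\fk$, so their one-parameter subgroups generate $K$, and the assertion follows.

\medskip\noindent\emph{Step 3. Running the machines.}
Let $n\notin H$, and let $\varepsilon\in\bD$ be positive and small. In each of the three copies in turn, follow the staircase from $\varepsilon\xi^n$ to $0$: on a segment with direction $\pm\mathbf e_x$ and rule $(x,S)$, take $\nu_t=g_{k,x,S}^{\pm1}$. This is an intensity on an interval $[0,T]$ which is legal from $\zeta^0$ and has $\zeta(T)=0$. We choose $\varepsilon$ so that $T<1/4$ and $\|\zeta^0\|_\infty<1/2$. Let $\dot\Phi_t=\nu_t\Phi_t$ and $\Phi_0=e$, so that $\mu_t=\Phi_t/|\Phi_t|$. We claim that
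\begin{equation}\label{eq:coset}
\Phi_T=\Theta Q\quad\text{with $\Theta\in K$ and $Q$ rational.}
\end{equation}

Put $E(\zeta):=\exp(\sum_j\zeta_jJ_j)$. The letter $g$ used at time $t$ commutes with $J_j$ unless $j\in S(g)$, and in that case $\zeta_j(t)=0$. So $g$ commutes with $E(\zeta(t))$. Consequently, $\Psi_t:=E(-\zeta(t))\Phi_tE(\zeta^0)$ satisfies $\Psi_0=e$ and
$$\dot\Psi_t\Psi_t^{-1}=\nu_t-\sum_j\dot\zeta_jJ_j=\Big(\nu_t-\sum_j\dot\zeta_jF_{f(j)}J_j\Big)+\sum_j\dot\zeta_jW_j .$$
The term in parentheses lies in $\cV$, because $\dot\zeta=d(\nu_t)$. Let
$$M_t:=\prod_j\exp\big((\zeta_j(t)-\zeta^0_j)W_j\big),$$
with the factors in a fixed order. By \eqref{eq:normal}, conjugation by $M_t$ preserves $\fk$ and $K$, and $\dot M_tM_t^{-1}-\sum_j\dot\zeta_jW_j\in\fk$. Therefore $\Xi_t:=M_t^{-1}\Psi_t$ satisfies
$$\dot\Xi_t\Xi_t^{-1}=M_t^{-1}\big(\dot\Psi_t\Psi_t^{-1}-\dot M_tM_t^{-1}\big)M_t\in\fk,\qquad\Xi_0=e .$$
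The right-hand side is bounded and measurable in $t$, so this equation can be solved in $K$, and uniqueness gives $\Xi_T\in K$. Thus \eqref{eq:coset} holds with $\Theta:=M_T\Xi_TM_T^{-1}$ and $Q:=M_TE(-\zeta^0)$. The element $Q$ is rational by \eqref{eq:rodrigues}, since every $\zeta^0_j$ lies in $\bD$ and $W_j$ is the difference of the commuting elements $J(F_{f(j)}a_j)$ and $J(a_j)$.

\medskip\noindent\emph{Step 4. Steering to a rational point.}
The sum of all letters lies in $\cV$, because the set of letters is closed under inversion. Hence $\cV$ is spanned by finitely many probability measures $X_1,\dots,X_s\in\cV$. We use the accessibility theorem of \citet{Krener} in the following form: if $X_1,\dots,X_s$ generate the Lie algebra of a connected Lie group $K$, then for every $\delta>0$ the set
$$\mathcal R:=\Big\{\exp(t_1X_{i_1})\cdots\exp(t_pX_{i_p}):\ p\ge1,\ t_1,\dots,t_p\ge0,\ t_1+\dots+t_p<\delta\Big\}$$
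has non-empty interior in $K$.

Take $\delta=1/8$. Since $F_1\in\cV$, the set $\mathcal R\exp(F_1/8)\Theta$ also has non-empty interior in $K$. By Step 2 it contains a rational element. By \eqref{eq:coset}, there is then $U\in\mathcal R$ such that $\Phi:=U\exp(F_1/8)\Phi_T$ is rational. The law $\mu:=\Phi/|\Phi|$ is rational too.

This law is generated by the intensity of Step 3, followed by $F_1$ for time $1/8$ and then by the measures $X_i$ which make up $U$. After time $T$ the path $\zeta$ stays at $0$, so the whole intensity is legal from $\zeta^0$. It is carried by letters, it charges a flagged letter, and its total mass is less than $1/2$. In particular $\mu(e)\ge\exp(-1/2)>1/2$. By \eqref{eq:totals} and Lemma \ref{le:legal}, $(\mu,\varepsilon)$ is a test pair for $n$, and $\mu\in\cL(G)$ by Lemma \ref{le:embed}. \qed

\section{Limit laws on compact groups}\label{se:Compact}

On a compact metrizable group $L$, an array is infinitesimal if $\min_k\mu_{n,k}(U)\to1$ for every neighbourhood $U$ of $e$. We define $\cL(L)$ by \eqref{eq:defL}, with weak limits. On a connected group the arrays can also produce drift and diffusion, but this does not make the problem decidable.

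\begin{theorem}\label{thm:compact}
Let $G$ be the group of Section \ref{sub:mainproof}, and let $L$ be a compact metrizable group containing $G$. No algorithm decides whether a rational law carried by $G$ belongs to $\cL(L)$.
\end{theorem}

Since $\Gamma$ embeds in $S_6$ and in $O(3)$, the theorem applies to $S_n$, $A_n$, $SO(n)$ and $SU(n)$ for all sufficiently large $n$.

\subsection{Proof of Theorem \ref{thm:compact}}

Clearly $\cL(G)\subset\cL(L)$. The proof of Theorem \ref{thm:main}(a) involves only laws $\mu$ on $G$ with $\mu(e)>1/2$ and $\tau(\mu)<1/2$. It is therefore enough to show that such a law belongs to $\cL(G)$ if it belongs to $\cL(L)$.

By the Peter--Weyl theorem, $L$ has a finite-dimensional unitary representation $\rho$ which is faithful on $G$. The function $\Delta(\eta):=|\det\rho(\eta)|$ on laws is continuous, multiplicative and at most one, and $\Delta(\mu)>0$. Take an infinitesimal array whose row products converge to $\mu$, and fix $s\ge1$. Since $\min_k\Delta(\mu_{n,k})\to1$, the rows can be cut into $s$ consecutive blocks on each of which $\Delta$ tends to $\Delta(\mu)^{1/s}$. By compactness we obtain laws $\eta_1,\dots,\eta_s$ on $L$ with
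$$\mu=\eta_1\cdots\eta_s,\qquad\Delta(\eta_i)=\Delta(\mu)^{1/s}.$$

The product of their supports is contained in $G$, so each support is finite. Let $x_i$ be a largest atom of $\eta_i$, and put $y_0:=e$ and $y_i:=x_1\cdots x_i$. Then $y_s\in G$, and for $x$ in the support of $\eta_i$,
$$y_{i-1}\,x\,y_i^{-1}=(x_1\cdots x_{i-1}\,x\,x_{i+1}\cdots x_s)\,y_s^{-1}\in G .$$
So $\eta_i':=y_{i-1}\eta_iy_i^{-1}$ is a law on $G$ with a largest atom at $e$. Moreover, $\Delta(\eta_i')=\Delta(\mu)^{1/s}$ and $\eta_1'\cdots\eta_s'=\mu y_s^{-1}$.

Now let $s\to\infty$. By \eqref{eq:dirac} and compactness, $\min_i\eta'_i(e)\to1$. Along a subsequence $y_s$ is a fixed $g\in G$, so $\mu g^{-1}\in\cL(G)$. This law is nonsingular with $\tau(\mu g^{-1})=\tau(\mu)$. By Lemma \ref{le:embed},
$$\mu(g)=(\mu g^{-1})(e)\ge\exp(-\tau(\mu))>1/2 .$$
Since also $\mu(e)>1/2$, we must have $g=e$. \qed

\section{Examples}\label{se:Examples}

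We close with two small cases which show where non-commutativity enters.

\subsection{Abelian groups}

If $G$ is abelian, the solution of \eqref{eq:forward} is $\mu=\exp(\bar\nu-|\bar\nu|e)$ with $\bar\nu:=\int_0^T\nu_t\,dt$, so the order of the jumps is irrelevant. The eigenvalues of the exponent have modulus at most $2\tau(\mu)$. Hence a nonsingular law with $\tau(\mu)<1/2$ belongs to $\cL(G)$ if and only if its principal logarithm exists and is non-negative off $e$. This is a criterion of the kind which Theorem \ref{thm:main} excludes on $\Gamma^r$.

\subsection{The group of order 24}

Let $G=\Gamma$, take $s,t>0$ with $s+t<1/2$, and put
$$\mu:=\exp\big(s(b-e)\big)\exp\big(t(a-e)\big)\in\cL(\Gamma).$$
The intensity which equals $a$ for time $t$ and then $b$ for time $s$ is legal from $\zeta^0=-t$, so \eqref{eq:tight} holds.

Consider any intensity which generates $\mu$. By \eqref{eq:totals}, it gives total mass $t$ to the conjugates of $a^{\pm1}$, mass $s$ to the conjugates of $b$, and no mass to other elements. By Lemma \ref{le:legal}, it charges conjugates of $b$ only when $\zeta=0$. To travel from $-t$ to $0$ it must spend the whole mass $t$ on conjugates of $a$. Thus every walk with terminal law $\mu$ makes all its jumps of type $a$ before any jump of type $b$, and in particular $\mu$ is not infinitely divisible. The laws of Lemma \ref{le:rational} impose an infinite sequence of such constraints.

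\end{document}
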